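# Near-deterministic entanglement swapping in high dimensions with a fixed linear-optical circuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum repeaters with high-dimensional (HD) encoding need an efficient way to swap the entanglement of photonic qudits. The best known fixed linear-optical circuits succeed with probability $2/D^2$ in even dimension $D$ and $2/[D(D+1)]$ in odd dimension. We show that a fixed circuit can herald a maximally entangled state with probability at least $1-\varepsilon$ using $O(D\log D/\varepsilon)$ ancilla photons. We also prove that every fixed passive circuit with $N$ photons in total fails with probability at least $(D-1)/N$. Our photon number is therefore optimal up to a factor $O(\log D)$, and we show that it is optimal up to a constant among circuits that preserve the internal modes. Two small variants are given. One reaches $2/9$ in four dimensions with four ancilla photons. The other reaches $2/D^2$ in every odd dimension $D\ge5$ with the minimal number $D-2$. The ancillas can be emitted sequentially from a small quantum memory.

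## 1. Introduction

Entanglement swapping [1] joins two short entangled links into a longer one, and is the step that quantum repeaters iterate [2]. HD encoding lets each photon carry more entanglement. Each link then holds a state $|\Phi\rangle=D^{-1/2}\sum_{j=0}^{D-1}|j,j\rangle$, where $j$ labels an internal mode such as a time bin. The middle node must project its two photons onto a maximally entangled state of Schmidt rank $D$. With linear optics, this takes at least $D-2$ ancilla photons [3,4].

Ancilla-assisted HD teleportation was demonstrated in Refs. [5,6]. Baghdasaryan, Joarder and Steinlechner [7] proposed a modular swapping circuit with $D-1$ beam splitters (BSs) and ancillary Bell pairs. It succeeds with probability $1/128$ for $D=4$, and $(4/D)\,2^{-(5D-6)/2}$ for general even $D$. Multiphoton entangled ancillas avoid this exponential decay [8]. Bharos, Markovich and Borregaard [9] obtained $2/D^2$ for even $D$ with $D-2$ ancilla photons. Üstün, Rieffel, Devitt and Saied [10] obtained $2/[D(D+1)]$ for odd $D$ with $D-1$. Üstün and Gullans [11] recently proved that $D-2$ ancilla photons never give more than $1/D$. They list the two preceding values as the best known, and leave the effect of additional photons open.

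Higher probabilities are known in other settings. Dušek [12] built a qudit Bell analyzer from the teleported gates of Knill, Laflamme and Milburn (KLM) [13]. It uses feed-forward and, as analyzed there, of order $D^4/\varepsilon$ photons for failure probability $\varepsilon$. Other approaches herald only two-dimensional entanglement [14], or require the two measured photons to share auxiliary entanglement already [15]. For qubits, Grice's fixed circuits approach unit probability [16]. Olivo and Grosshans proved them optimal among polarization-preserving interferometers [17].

Here we determine, up to a logarithmic factor, how many photons a fixed circuit needs for near-deterministic swapping in any dimension. We use two ideas from KLM: a Fourier multiport hides cyclic shifts of its input, and an entangling phase can be stored in the ancilla. We use them to perform the whole measurement in one step, with an ancilla whose support exploits the fact that a qudit contains only one photon. A short argument then gives an upper bound for all interferometers and all photon numbers. It contains the bounds of Refs. [11,18] as special cases.

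Section 2 presents the schemes, beginning with four dimensions, and compares them with the bounds. Section 3 proposes a time-bin implementation, and Section 4 concludes. The appendices contain the remaining derivations.

## 2. Scheme and analysis

### 2.1 Four-dimensional entanglement swapping

The initial state is $|\Phi\rangle_{a,b}|\Phi\rangle_{c,d}|A\rangle$. Alice keeps photon $a$ and Bob keeps photon $d$. Photons $b$ and $c$ enter a fixed passive interferometer $U$ together with an ancilla $|A\rangle$ of $N_A$ photons. All $N=N_A+2$ photons are counted by detectors that resolve path, internal mode and photon number.

A click pattern $S$ leaves Alice and Bob in the unnormalized state

$$
\frac1D\sum_{i,j}(C_S)_{ij}\,|i,j\rangle_{a,d},\qquad (C_S)_{ij}=\langle S|U\,b_i^\dagger c_j^\dagger|A\rangle .\tag{1}
$$

If $C_S$ equals a number $\gamma_S$ times a unitary matrix, this state is maximally entangled and occurs with probability $|\gamma_S|^2/D$. A known local unitary then turns it into $|\Phi\rangle$. The success probability $P$ is the sum over the accepted patterns.

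Our interferometers are Fourier multiports $F$ that act on paths only. Their ports are labeled modulo $q$, and we put $\zeta=e^{2\pi i/q}$. Let $|X\rangle$ denote one photon in each port of a set $X$, all in internal mode $j$. Let $S_j$ be the part of the click pattern in that mode, and let $R_j$ be the sum of the output port labels of its photons. Shifting all inputs by $g$ ports changes only a phase (Appendix A):

$$
\langle S_j|F|X+g\rangle=\zeta^{gR_j}\langle S_j|F|X\rangle .\tag{2}
$$

For four dimensions we take $q=5$. Photon $b$ enters port 0 and photon $c$ enters port 2. If the ancilla has $n$ photons in some internal mode, they occupy the ports $X_n$, where

$$
X_0=\varnothing,\qquad X_1=\{1\},\qquad X_2=\{3,4\}.
$$

We write $|\mathbf n\rangle=|n_0,\dots,n_{D-1}\rangle$ for the state with the ports $X_{n_j}$ filled in each mode $j$. These states are orthonormal. The sets are chosen so that adding either input photon gives a shifted copy of the next set:

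$$
\{0\}=X_1-1,\qquad \{2\}=X_1+1,\qquad \{0\}\cup X_1=X_2+2,\qquad \{2\}\cup X_1=X_2-2 .
$$

The *type* $\mathbf m$ of a pattern lists the number of photons detected in each internal mode. Suppose that every $m_j$ is 1 or 2, and let $\mathbf e_j$ be the $j$-th unit vector. Applying Eq. (2) in modes $i\ne j$ gives

$$
\langle S|F\,b_i^\dagger c_j^\dagger|\mathbf m-\mathbf e_i-\mathbf e_j\rangle=\theta_i\,\theta_j^{-1}\,\alpha_S,\qquad \alpha_S=\langle S|F|\mathbf m\rangle .\tag{3}
$$

Here $\theta_j=\zeta^{-R_j}$ if $m_j=1$, and $\theta_j=\zeta^{2R_j}$ if $m_j=2$. No other ancilla component contributes to this matrix element, because $F$ conserves the photon number in each internal mode. For the same reason, $\sum_S|\alpha_S|^2=1$ when the sum runs over all patterns of type $\mathbf m$.

We split the internal modes into the halves $\{0,1\}$ and $\{2,3\}$, and choose the four-photon ancilla

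$$
|A_4\rangle=\frac13\sum_{t,t'=0}^{2}(-1)^{tt'}\,|2-t,\;t,\;2-t',\;t'\rangle .\tag{4}
$$

We accept the four types $\mathbf m=(3-u,\,u,\,3-u',\,u')$ with $u,u'\in\{1,2\}$.

The ancilla has two photons in each half and an accepted pattern has three, so $b$ and $c$ must lie in different halves. If they occupy the modes $i$ and $2+j$, in either order and with $i,j\in\{0,1\}$, the contributing term has $t=u-i$ and $t'=u'-j$. With $\Theta=\mathrm{diag}(\theta_j)$, Eq. (3) therefore gives

$$
C_S=\frac{\alpha_S}{3}\,\Theta\begin{pmatrix}0&H\\H^{T}&0\end{pmatrix}\Theta^{-1},\qquad H_{ij}=(-1)^{(u-i)(u'-j)} .\tag{5}
$$

The matrix $H/\sqrt2$ is unitary. Every accepted pattern thus heralds a four-dimensional maximally entangled state, with $|\gamma_S|^2=2|\alpha_S|^2/9$. Summing over the four types,

$$
P=4\cdot\frac29\cdot\frac14=\frac29 .\tag{6}
$$

### 2.2 Five and higher odd dimensions with the minimal ancilla

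If we accept only the type $\mathbf 1=(1,\dots,1)$, the set $X_2$ is never needed and Eq. (3) holds already for $q=3$. Let $W$ be a symmetric unitary $D\times D$ matrix with zero diagonal. Then $\sum_{i<j}|W_{ij}|^2=D/2$, so

$$
|A\rangle=\sqrt{\frac2D}\,\sum_{i<j}W_{ij}\,|\mathbf 1-\mathbf e_i-\mathbf e_j\rangle
$$

is a normalized state of $D-2$ photons. The diagonal of $C_S$ vanishes, since $b$ and $c$ cannot share a mode in an accepted pattern. Equation (3) gives $C_S=\sqrt{2/D}\,\alpha_S\,\Theta W\Theta^{-1}$, and hence

$$
P=\frac{2}{D^2},\qquad N_A=D-2 .\tag{7}
$$

For even $D$, one may take a direct sum of $2\times2$ swap matrices. This gives the ancilla of Ref. [9].

For $D=5$ we use the circulant matrix with first row $\tfrac12(0,\beta,\bar\beta,\bar\beta,\beta)$, where $\beta=e^{i\pi/3}$. Up to scale, this is a complex conference matrix, a known object in matrix theory. It is symmetric and its rows have unit norm. Any two distinct rows have inner product $(1+\beta^2+\bar\beta^2)/4=0$.

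Appending swap blocks covers every odd $D\ge5$. In these dimensions, Eq. (7) exceeds the probability of Ref. [10] while using one photon fewer.

### 2.3 Six and higher even dimensions

The five-port circuit of Section 2.1 serves every even dimension $D=2h$. For a set $M$ of types, we define

$$
\partial M=\{\mathbf m-\mathbf e_i:\ \mathbf m\in M,\ i\text{ arbitrary}\},\qquad \mu(\mathbf n)=\sum_j j\,n_j .
$$

Note that $\mu(\mathbf m-\mathbf e_i)=\mu(\mathbf m)-i$.

Fix $1\le z\le h$, and let $M$ consist of the vectors in $\{1,2\}^h$ with exactly $z$ ones. Lowering a two produces $\binom{h}{z+1}$ distinct vectors, and lowering a one produces $z\binom hz$. Therefore

$$
\frac{|M|}{|\partial M|}=\frac{z+1}{h+z^2}.
$$

Indexing each half of the modes from $0$ to $h-1$, we take

$$
|A\rangle=\frac1{|\partial M|}\sum_{\mathbf n,\mathbf n'\in\partial M}e^{2\pi i\,\mu(\mathbf n)\mu(\mathbf n')/h}\,|\mathbf n,\mathbf n'\rangle .
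$$

We accept the types $(\mathbf m,\mathbf m')\in M\times M$. The photon count in each half again forces $b$ and $c$ into different halves. Equation (5) then holds with $3$ replaced by $|\partial M|$ and with

$$
H_{jk}=e^{2\pi i[\mu(\mathbf m)-j][\mu(\mathbf m')-k]/h}.
$$

This is a Fourier matrix up to phases on its rows and columns, so $H/\sqrt h$ is unitary. Each of the $|M|^2$ types contributes $h/(D|\partial M|^2)$, which gives

$$
P=\frac{2(z+1)^2}{(D+2z^2)^2},\qquad N_A=2(D-z-1).\tag{8}
$$

The choice $z=h$ returns Eq. (7), and every smaller $z$ gives a strictly larger probability. For $z=\lfloor\sqrt h\rfloor$ we have $z^2\le h<(z+1)^2$, so $P>1/(4D)$. Fewer than $2D$ ancilla photons thus change the scaling from $D^{-2}$ to $D^{-1}$.

### 2.4 Near-deterministic swapping in any dimension

The five-port scheme rejects all events with both photons in the same half. To remove this loss, we give each photon its own multiport with $q=L+1$ ports. Photon $b$ enters port 0 of the first, and photon $c$ enters port 0 of the second. In each multiport we now use the sets $X_n=\{1,\dots,n\}$ for $0\le n\le L$. They satisfy

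$$
\{0\}\cup X_{n-1}=X_n-1,\qquad 1\le n\le L .
$$

For an integer $K$ with $D-1\le K\le DL-1$, let

$$
M=\Big\{\mathbf m\in\{1,\dots,L\}^D:\ \sum_jm_j=K+1\Big\}.
$$

With $\omega=e^{2\pi i/D}$, the ancilla is the $2K$-photon state

$$
|A\rangle=\frac1{|\partial M|}\sum_{\mathbf n,\mathbf n'\in\partial M}\omega^{\mu(\mathbf n)\mu(\mathbf n')}\,|\mathbf n\rangle|\mathbf n'\rangle ,\tag{9}
$$

where the two kets refer to the two multiports. We accept a pair of patterns $(S,S')$ when both of their types $\mathbf m,\mathbf m'$ lie in $M$.

For inputs $b_i^\dagger c_j^\dagger$, only the term $|\mathbf m-\mathbf e_i\rangle|\mathbf m'-\mathbf e_j\rangle$ contributes. It occurs in Eq. (9) for all $i$ and $j$. Equation (2) gives

$$
(C_{S,S'})_{ij}=\frac{\alpha_S\alpha_{S'}}{|\partial M|}\;\zeta^{-R_i}\,\zeta^{-R'_j}\;\omega^{[\mu(\mathbf m)-i][\mu(\mathbf m')-j]} .\tag{10}
$$

Apart from a constant and from phases that depend on $i$ alone or on $j$ alone, this is $\omega^{ij}$. Local phase shifts therefore leave Alice and Bob in the maximally entangled state $D^{-1}\sum_{i,j}\omega^{ij}|i,j\rangle$. Since $|\gamma_{S,S'}|^2=D|\alpha_S\alpha_{S'}|^2/|\partial M|^2$, summing over the accepted patterns yields

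$$
P=\left(\frac{|M|}{|\partial M|}\right)^2 .\tag{11}
$$

It remains to choose $L$ and $K$. If the cap $L$ is too large to matter, Eq. (11) equals $[K/(K+(D-1)^2)]^2$, and high probability costs of order $D^2$ photons. It is much better to keep $L$ small and to choose $K$ so that most modes are nearly full. Empty modes, which cause rejection, are then rare.

Appendix B shows that for every $D\ge2$ and every $L\ge1$ there is a $K$ such that

$$
\boxed{\;P\ge(D+1)^{-4/L},\qquad N\le2DL\;}\tag{12}
$$

In particular, $L=\lceil4\ln(D+1)/\varepsilon\rceil$ gives $P\ge1-\varepsilon$. Every accepted event has unit fidelity, and neither feed-forward nor filtering is used.

### 2.5 Discussion of the success probability

Table 1 compares small instances with earlier results.

**Table 1.** Success probabilities, with the number of ancilla photons in parentheses. The values of Ref. [7] assume that all photons leave in different paths; without that restriction, its $D=4$ value is $1/32$. Our $D=3$ entry is Eq. (11) with $L=2$ and $K=4$.

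| $D$ | Ref. [7] | Refs. [9,10] | This work |
|---|---|---|---|
| 3 | 1/96 (2) | 1/6 (2) | 1/4 (8) |
| 4 | 1/128 (2) | 1/8 (2) | 2/9 (4) |
| 5 | – | 1/15 (4) | 2/25 (3) |
| 6 | 1/6144 (4) | 1/18 (4) | 9/98 (6), 1/8 (8) |
| 7 | – | 1/28 (6) | 2/49 (5) |

No fixed circuit can do much better than Eq. (12). Allow any passive interferometer, any ancilla with at most $N-2$ photons, and any subsequent local operations and classical communication (LOCC) by Alice and Bob. Appendix C proves that, for $N\ge D-1$,

$$
\boxed{\;P\le1-\frac{D-1}{N}\;}\tag{13}
$$

For $N=D=2$ this is the Calsamiglia–Lütkenhaus limit of one half [18], and for $N=D$ it is the bound of Ref. [11]. For $D=2$, Grice's circuits discriminate the Bell states with probability $1-1/N$ whenever $N$ is a power of two [16]. Equation (13) shows that they are optimal among all interferometers, without the restriction made in Ref. [17]. In general, failure probability $\varepsilon$ requires $N\ge(D-1)/\varepsilon$, which Eq. (12) meets up to a factor $O(\log D)$.

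We call an interferometer *mode-preserving* if it conserves the photon number in each internal mode and these modes are resolved at detection. Our circuits, those of Refs. [7,9] and the main protocol of Ref. [10] are of this kind. For this class, Appendix D shows that the logarithm is necessary. Let $N_{\min}$ be the smallest total photon number with which such a circuit reaches $P\ge1-\varepsilon$. For all $D\ge2$ and $0<\varepsilon\le1/8$,

$$
\frac{D\ln D}{16\,\varepsilon}\le N_{\min}\le2D\left\lceil\frac{4\ln(D+1)}{\varepsilon}\right\rceil .\tag{14}
$$

For any fixed target $0<P<1$ and $D\to\infty$, the two sides agree to within a factor of four:

$$
1-o(1)\le N_{\min}\,\frac{\ln(1/P)}{D\ln D}\le4+o(1).\tag{15}
$$

Equation (7) is exactly optimal in this class. If no photon is detected in mode $i$, row $i$ of $C_S$ vanishes and the Schmidt rank is below $D$. With $N=D$, success therefore requires the type $\mathbf 1$. Each occupation vector of the ancilla is completed to $\mathbf 1$ by at most two of the $D^2$ equally likely input pairs $(i,j)$. Hence $P\le2/D^2$.

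The interferometers are also small. A $q$-port needs at most $q(q-1)/2$ BSs [19], which are shared by all internal modes. Equations (7) and (8) thus use three and ten BSs, respectively, whatever the dimension. Equation (12) uses $L(L+1)$, which is $O(\log^2D)$ at fixed $\varepsilon$. The circuit of Ref. [7] uses $D-1$.

These gains have costs. Our ancillas are in general multiphoton entangled states, and the detection is more demanding than in Ref. [7]. If each photon entering the analyzer is detected with efficiency $\eta$, then $P$ is multiplied by $\eta^N$. Without dark counts, loss leaves the fidelity unchanged, because accepted patterns contain all $N$ photons. For $D=4$, our rate $\tfrac29\eta^6$ exceeds the rate $\tfrac18\eta^4$ of Ref. [9] when $\eta>3/4$.

As in Ref. [9], the projected state depends on the pattern through known phases. This suffices for swapping and teleportation, but it does not read out a label in one fixed Bell basis.

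## 3. Proposal: time-bin setup for four-dimensional swapping

Let the internal modes be four time bins. The analyzer is one five-port interferometer followed by five time- and number-resolving detectors. The bins must be separated by more than the detector recovery time.

The ancilla can be produced by memory-controlled emission, following the method of Ref. [9]. Two three-level memories are prepared in the state $\frac13\sum_{t,t'}(-1)^{tt'}|t,t'\rangle$. Each level triggers the emission of two photons. A switch with a fixed schedule and delay lines route them as shown in Table 2.

**Table 2.** Destinations (port, time bin) of the emitted photons.

| Level | First memory | Second memory |
|---|---|---|
| 0 | (3,0), (4,0) | (3,2), (4,2) |
| 1 | (1,0), (1,1) | (1,2), (1,3) |
| 2 | (3,1), (4,1) | (3,3), (4,3) |

Both memories are then measured in the Fourier basis, with results $v$ and $v'$. The photons are left in the state (4), with an extra phase $e^{-2\pi i(vt+v't')/3}$ on each term. Since $t=u-i$ and $t'=u'-j$, this only multiplies the rows and columns of $H$ by known phases. Every result is therefore usable, and the ancilla photons need no correction. Alice and Bob include $v$ and $v'$ in their final local unitary.

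The general ancilla (9) can also be emitted sequentially. It has at most one photon per optical mode, so it is a state of $2DL$ qubits. Order these by multiport, then by internal mode, then by port. The set $\partial M$ consists of the $K$-photon vectors in $\{0,\dots,L\}^D$ with at most one zero (Appendix B). Across any cut, the allowed continuations and their relative phases therefore depend on the earlier qubits only through four data:

- the number of photons so far in the current multiport;
- the value of $\mu$ modulo $D$ accumulated in the first multiport;
- whether a mode of the current multiport has been left empty;
- whether the current run of filled ports has ended.

The Schmidt rank across each cut is thus at most $4D(K+1)$. Any qubit chain with Schmidt ranks at most $\chi$ can be generated deterministically by sequential interactions with a $\chi$-level system [20]. A memory of $O(\log(DL))$ qubits therefore suffices. As in Refs. [9,10], this preparation is not itself linear-optical.

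## 4. Conclusion

We have shown that a fixed linear-optical circuit can swap $D$-dimensional entanglement with unit fidelity and success probability $1-\varepsilon$, using $O(D\log D/\varepsilon)$ ancilla photons. This scaling is optimal for mode-preserving circuits, and within a factor $O(\log D)$ of the optimum for all fixed passive circuits. Smaller versions improve on the known probabilities with two extra photons in every even dimension $D\ge4$, and with one photon fewer in every odd dimension $D\ge5$.

Our bounds do not cover feed-forward or in-line squeezing. We have not determined whether circuits that mix the internal modes can remove the logarithm, or exceed $2/D^2$ with exactly $D-2$ ancilla photons.

## Appendix A: Derivation of the multiport transformation

For each internal mode, $F$ maps the creation operator of input port $r$ to $q^{-1/2}\sum_s\zeta^{rs}o_s^\dagger$. Thus

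$$
F|X+g\rangle=\prod_{r\in X}\Big(q^{-1/2}\sum_s\zeta^{rs}\,\zeta^{gs}o_s^\dagger\Big)|\mathrm{vac}\rangle .
$$

This is $F|X\rangle$ with each $o_s^\dagger$ replaced by $\zeta^{gs}o_s^\dagger$. A component with photons in the outputs $s_1,\dots,s_m$, repetitions included, acquires the factor $\zeta^{g(s_1+\dots+s_m)}$. This is Eq. (2). Different internal modes evolve independently, so their amplitudes multiply, which gives Eqs. (3) and (10).

## Appendix B: Success probability in $D$ dimensions

Write $M_K$ for the set $M$ of Section 2.4. Every vector in $\partial M_K$ lies in $\{0,\dots,L\}^D$, has sum $K$, and has at most one zero. Conversely, every such vector lies in $\partial M_K$. If it has a zero, raise that entry. Otherwise raise any entry below $L$, which exists because $K<DL$.

When the cap is inactive, this gives $|M_K|=\binom K{D-1}$ and $|\partial M_K|=\binom{K-1}{D-1}+D\binom{K-1}{D-2}$. Their ratio is $K/[K+(D-1)^2]$, as stated in Section 2.4.

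For general $L$, take $x>1$ and put $s=x+x^2+\dots+x^L$. Summing over $D-1\le K\le DL-1$,

$$
\sum_K|M_K|\,x^K=\frac{s^D}{x},\qquad \sum_K|\partial M_K|\,x^K\le s^D+Ds^{D-1}.
$$

A ratio of two sums of positive terms is at least the smallest termwise ratio. Hence some $K$ satisfies

$$
\frac{|\partial M_K|}{|M_K|}\le x\Big(1+\frac Ds\Big)=x+\frac{D(x-1)}{x^L-1}.
$$

For any $\tau>0$, choose $x^L=1+D\tau$. The right side becomes $1+(1+1/\tau)(x-1)$, which is at most $x^{1+1/\tau}$ by Bernoulli's inequality. Equation (11) now gives

$$
P\ge(1+D\tau)^{-2(1+1/\tau)/L},\qquad N=2K+2\le2DL .\tag{B1}
$$

Setting $\tau=1$ proves Eq. (12). The inequality $e^{-w}\ge1-w$ then gives the upper bound in Eq. (14). Setting $\tau=\ln D$ and

$$
L=\left\lceil\frac{2(1+1/\tau)\ln(1+D\tau)}{\ln(1/P)}\right\rceil
$$

gives the upper bound in Eq. (15).

## Appendix C: Upper bound for every fixed interferometer

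We may assume that the ancilla is pure and has a definite photon number. Revealing which component of a mixture was prepared cannot lower the success probability. The detectors reveal the total photon number, and the bounds below increase with $N$.

Let $\rho_S$ be Alice's unnormalized state after the pattern $S$, and let $\lambda(\rho)$ denote the smallest eigenvalue of a $D\times D$ matrix $\rho$. By Vidal's theorem [21], a pure state with normalized reduced state $\rho$ can be converted to $|\Phi\rangle$ by LOCC with probability at most $D\lambda(\rho)$. Therefore

$$
P\le D\sum_S\lambda(\rho_S).\tag{C1}
$$

Write the initial state as

$$
|\Psi\rangle=D^{-1/2}\sum_i|i\rangle_a\,b_i^\dagger|\phi\rangle,\qquad|\phi\rangle=|\Phi\rangle_{c,d}|A\rangle .
$$

The state $|\phi\rangle$ sends $N-1$ photons into the interferometer, none of them in path $b$. Let $o_s$ be the annihilation operator of output mode $s$, expressed through the input modes, and put $u_{si}=[o_s,b_i^\dagger]$. For an ordered list $T=(s_1,\dots,s_r)$, with repetitions allowed, set $o_T=o_{s_1}\cdots o_{s_r}$ and

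$$
\rho_T=\frac{(N-r)!}{N!}\,\mathrm{Tr}_{\text{all but }a}\big[o_T|\Psi\rangle\langle\Psi|o_T^\dagger\big].
$$

This is Alice's state when only $r$ randomly chosen clicks are reported.

For $r=N$, the matrices belonging to the different orderings of a pattern $S$ are equal and sum to $\rho_S$. For $r<N$, we have $\sum_s\rho_{(T,s)}=\rho_T$, because $\sum_so_s^\dagger o_s$ counts the $N-r$ remaining photons. Since $\lambda(\rho+\rho')\ge\lambda(\rho)+\lambda(\rho')$, Eq. (C1) implies

$$
P\le D\sum_{|T|=r}\lambda(\rho_T)\qquad\text{for every }r\le N .\tag{C2}
$$

Now commute $b_i^\dagger$ through $o_T$. With $|u_s\rangle=\sum_iu_{si}|i\rangle_a$,

$$
\sqrt D\,o_T|\Psi\rangle=\sum_i|i\rangle_a\,b_i^\dagger o_T|\phi\rangle+\sum_{l=1}^r|u_{s_l}\rangle\,o_{T\setminus l}|\phi\rangle ,
$$

where $T\setminus l$ omits the $l$-th entry. The first sum has one photon in path $b$ and the second has none, so the cross terms vanish in the partial trace. Hence

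$$
\rho_T=\frac{(N-r)!}{N!\,D}\Big(\|o_T\phi\|^2\,\mathbb 1+\sigma_T\Big),
$$

where $\sigma_T\ge0$ is supported on the span of $|u_{s_1}\rangle,\dots,|u_{s_r}\rangle$.

Take $r=D-1$. Some vector is orthogonal to this span, so $\lambda(\sigma_T)=0$. This use of an orthogonal vector follows Ref. [11]; the passage to randomly chosen clicks in Eq. (C2) is what extends it beyond $N=D$. Since $|\phi\rangle$ sends in $N-1$ photons,

$$
\sum_{|T|=r}\|o_T\phi\|^2=(N-1)(N-2)\cdots(N-r).
$$

Equation (C2) becomes $P\le(N-r)/N$, which is Eq. (13). For $N<D-1$, the same argument with $r=N$ gives $P=0$.

## Appendix D: Upper bound for mode-preserving interferometers

Let $\Pi_{\mathbf n}$ project onto $n_j$ photons in each internal mode $j$, and set $f(\mathbf n)=\|\Pi_{\mathbf n}\phi\|^2$. Ancilla photons in any additional internal modes are counted with mode 0. Then $f$ is a probability distribution on vectors with sum $N-1$. We put $f=0$ on vectors with a negative entry.

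Because the interferometer is mode-preserving,

$$
\sum_{S\text{ of type }\mathbf m}D\,\langle i|\rho_S|i\rangle=f(\mathbf m-\mathbf e_i)\qquad\text{for every }i .
$$

The smallest eigenvalue is at most every diagonal entry, so Eq. (C1) gives $P\le\sum_{\mathbf m}\min_if(\mathbf m-\mathbf e_i)$.

Fix $0<y<1$ and define $Z(\mathbf m)=\sum_jy^{m_j}$. Bounding the minimum by the average with weights $y^{m_i}/Z(\mathbf m)$, and substituting $\mathbf m=\mathbf n+\mathbf e_i$, we obtain

$$
P\le\sum_{\mathbf n}f(\mathbf n)\sum_i\frac{y^{n_i+1}}{Z(\mathbf n+\mathbf e_i)} .\tag{D1}
$$

The inequality of arithmetic and geometric means gives $Z(\mathbf n+\mathbf e_i)\ge Dy^{N/D}$. Also $Z(\mathbf n)-Z(\mathbf n+\mathbf e_i)=(1-y)y^{n_i}\le1-y$. Together these imply

$$
\frac1{Z(\mathbf n+\mathbf e_i)}\le\frac1{Z(\mathbf n)}\Big(1+\frac{1-y}{Dy^{N/D}}\Big).
$$

Inserting this into Eq. (D1) yields

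$$
P\le y+\frac{1-y}{D}\,y^{1-N/D}.
$$

For $N>D$ and any $1<\tau<D$, the choice $y=(\tau/D)^{D/(N-D)}$ gives

$$
1-P\ge\Big(1-\frac1\tau\Big)\Big[1-\Big(\frac\tau D\Big)^{D/(N-D)}\Big].\tag{D2}
$$

Suppose that $1-P\le\varepsilon\le1/8$. Then $N>D$ by Eq. (13). For $\tau=\sqrt D$, the first factor in Eq. (D2) exceeds $1/4$, so

$$
\frac{D\ln D}{2(N-D)}\le-\ln(1-4\varepsilon)\le8\varepsilon .
$$

This proves the lower bound in Eq. (14).

For a fixed target $P$ and large $D$, Eq. (13) again forces $N>D$. Taking $\tau=\ln D$ in Eq. (D2) gives

$$
\frac{D}{N-D}\,\ln\frac{D}{\ln D}\le\ln\frac1P+o(1),
$$

which proves the lower bound in Eq. (15).
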